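\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Crossing arcs in alternating links:\\ a counterexample and a short proof of a corrected criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Tsvietkova states that certain inequalities on the labels of a reduced alternating diagram force the link to be hyperbolic, and its crossing arcs to be isotopic to edges of an ideal geodesic triangulation. We show that the theorem is false as stated, and that the embedding result behind it fails even for prime diagrams. After assuming primeness and adding a local condition on the regions, we obtain all of its conclusions, with no flat tetrahedra, from a short count of local maxima. Whether the original inequalities alone make the crossing arcs of a prime diagram geodesic is left undecided.
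\end{abstract}

\section{Overview}

At each crossing of a link diagram there is a vertical arc joining the two strands, called the crossing arc. For a reduced alternating diagram, these arcs are the edges of a decomposition of the link complement into two topological ideal polyhedra (\cite{Th,M1}). One would like to know when the same arcs are geodesics of a complete hyperbolic metric.

Sakuma and Weeks conjectured that in a hyperbolic alternating link they are isotopic to edges of the canonical decomposition, and verified this for some symmetric links (\cite{SW}). The weaker conjecture that they are isotopic to geodesics is attributed to Thistlethwaite in the appendix to \cite{GF}, where it is proved for 2-bridge links. Tsvietkova \cite{T} proposed a criterion in terms of the diagram labels of \cite{TT}. Her conditions (a)--(c) say in essence that the two polyhedra have convex cross-sections at their ideal vertices. Theorems 4.2 and 5.1 of \cite{T} conclude that the complement has a complete hyperbolic structure given by a partially flat geodesic triangulation, and that the crossing arcs are isotopic to simple geodesics.

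This statement cannot be proved at its stated strength, because it is false: the connected sum of two copies of the Borromean rings satisfies (a)--(c). Assuming that the diagram is prime does not repair the argument. The knot $10_{123}$ has labels satisfying (a)--(c) for which a face of the polyhedron is a pentagram, contrary to Proposition 3.2 and Corollary 3.4 of \cite{T}. In both examples a face winds twice around its center, and the cross-sections do not detect this.

We therefore add a condition (d), which asks that a face with four or more sides look convex from the vertices of the faces that meet it. For prime diagrams satisfying (a), (b) and (d) we prove all the conclusions above, with every tetrahedron of positive volume (Theorem 5.2). When the faces are planar, (d) says exactly that they are simple polygons, so it excludes only the defect just described. In general it is a real restriction. In particular, it excludes twists of three or more crossings.

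The main step, which takes the place of the case analysis in Section 3 of \cite{T}, is to show that a linear function has only one local maximum on the vertices of a polyhedron. The count we use is Banchoff's (\cite{Ba}). It was applied to embedding problems in \cite{GGT}, and the result is a relative of the theorem that a closed locally convex surface is convex (\cite{vH}). The proof uses neither Geometrization nor the theory of flat tetrahedra. A different way of recognizing the geometric labels, by maximizing volume, is given by Kwon, Park and Tham in \cite{KPT}, together with a local criterion for fully augmented links.

Section 2 builds the polyhedra from the labels, and Section 3 gives the counterexamples. Sections 4 and 5 prove the corrected theorem. Section 6 applies it to two infinite families of closed braids and records what is left open.

\section{Diagram labels}

Let $D$ be a connected reduced alternating diagram of an oriented link $L$. We use the conventions of \cite{TT}. Color the regions so that, on leaving an overpass, one has a white region on the right. Every edge of $D$ carries a complex label $u$ on its white side and $u+1$ on its black side. Every crossing carries a label $w\neq0$. The edge labels inside a bigon are $0$.

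Let $x_1,w_1,\dots,x_n,w_n$ be the labels met on a circuit of a region, and let $\epsilon_j=\pm1$ according as the $j$th edge is traversed with or against the orientation of $L$. The labels \emph{solve the hyperbolicity relations} if for every region
\begin{equation}\label{region}
\prod_{j=n}^{1}\begin{pmatrix}0&-w_j\\1&0\end{pmatrix}\begin{pmatrix}1&\epsilon_jx_j\\0&1\end{pmatrix}\quad\text{is a scalar matrix.}
\end{equation}
The conditions of \cite{T} on such a solution are as follows.

\begin{itemize}
\item[(a)] Some edge lies on no bigon, and $\Imag u>0$ for every such edge.
\item[(b)] If $u,v$ are the white labels of the two edges of an overpass or underpass not incident to a bigon, then $\Imag\bigl(-(v+1)/u\bigr)>0$ and $\Imag\bigl(-(u+1)/v\bigr)>0$.
\item[(c)] At some crossing, with label $w$, a label $u$ on the overpass and a label $v$ on the underpass, one of $w/(uv)$, $w/(u(v+1))$, $w/(v(u+1))$ is not real.
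\end{itemize}

In \cite{T} the sign in (a) is imposed at one edge and is asserted to follow at the others. We impose it at all of them, which is the form used in the proofs there. The second sign convention allowed in \cite{T} is obtained by negating all edge labels.

Recall the decomposition of \cite{M1}. The regions of $D$ cut $S^3-L$ into an upper polyhedron $\Pi_1$ and a lower polyhedron $\Pi_2$, each with boundary graph a copy of $D$. Their edges are crossing arcs. The ideal vertices of $\Pi_1$ are the overpasses, and those of $\Pi_2$ are the underpasses. Truncating a vertex leaves a quadrilateral \emph{cross-section}, whose sides run along the two sides of two consecutive edges of $D$.

The labels place the ideal vertices on $\partial\mathbb H^3=\mathbb C\cup\{\infty\}$ (compare \cite{T,KPT}). Assign the map $z\mapsto-w/z$ to each crossing arc. To each side of a cross-section, directed along $L$, assign the translation by its label. The composition around any face of the truncated polyhedron is the identity, and the boundary of the polyhedron is simply connected. Hence there are M\"obius maps $\varphi_x$, one for each corner $x$, such that $\varphi_y\varphi_x^{-1}$ is the map assigned to the arc $xy$. Place the ideal vertex belonging to $x$ at $\varphi_x^{-1}(\infty)$. Its neighbor along the crossing arc at $x$ is then at $\varphi_x^{-1}(0)$.

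A region has the same transition maps in both polyhedra. So one M\"obius map carries its copy in $\Pi_1$ to its copy in $\Pi_2$ and matches all the charts $\varphi_x$. Thus:

\begin{itemize}
\item[$(*)$] Every ideal vertex has a coordinate $-\varphi_x$, defined up to translation, in which it lies at $\infty$. The face pairings preserve these coordinates.
\end{itemize}

In this coordinate the four neighbors of a vertex are $0,\,-v,\,1,\,u+1$, where $v$ and $u$ are the white labels of the incoming and outgoing edges. The diagonal $[0,1]$ is a meridian. Condition (a) puts $u+1$ above this diagonal and $-v$ below it, and (b) says that the angles at $0$ and $1$ are less than $\pi$. So the cross-section is a strictly convex counterclockwise quadrilateral. At a crossing on exactly one bigon, one side has length zero and we get a counterclockwise triangle.

If $D$ is prime and (a) holds, then $D$ is not the standard diagram of a $(2,n)$-torus link, and we collapse each bigon to an edge as in \cite{M1}. This identifies isotopic crossing arcs and preserves $(*)$. Every face now has at least three sides.

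Regard $\partial\mathbb H^3$ as the unit sphere in $\mathbb R^3$, and put
\[
[a,b,c,q]=\pm\det(b-a,\;c-a,\;q-a).
\]
This vanishes exactly when the four points lie on a circle, so its sign is invariant under the connected group of M\"obius maps. Choose $\pm$ so that the bracket is positive when sending $q$ to $\infty$ makes $abc$ a counterclockwise triangle.

On every cross-section the right-handed meridian is $1$, and the direction of $L$ has positive imaginary part. So the counterclockwise orientations of the cross-sections all come from one orientation of $S^3-L$. Orient the faces of each $\Pi_i$ accordingly, as its boundary. Convexity of the cross-sections then reads
\begin{equation}\label{convex}
[a,p,b,q]>0\quad\text{if $a,p,b$ are consecutive on a face and $q$ is another neighbor of $p$.}
\end{equation}

\section{Convex cross-sections without embedded polyhedra}

When the $x_j$ are nonzero, \eqref{region} holds if and only if
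\[
\prod_{j=n}^1\begin{pmatrix}0&-\zeta_j\\1&-1\end{pmatrix}\ \text{ is scalar, where }\ \zeta_j=\frac{\epsilon_j\epsilon_{j+1}w_j}{x_jx_{j+1}}.
\]
The $\zeta_j$ are the cross-ratios of consecutive vertices of the face, and they determine the face (\cite[\S2 and Propositions 4.1, 4.2]{TT}). The sign $\epsilon_j\epsilon_{j+1}$ alternates among the four corners at a crossing. Write $\omega$ for $w$ times the sign at the black corners. At a corner between edges with white labels $u,u'$ we then have
\[
\zeta=\frac{\omega}{(u+1)(u'+1)}\ \text{ if it is black},\qquad \zeta=\frac{-\omega}{uu'}\ \text{ if it is white}.
\]
Two observations make examples easy to check.

\begin{itemize}
\item[(i)] The relation for an $n$-sided region holds if every $\zeta_j$ equals $1/(4\cos^2(\pi k/n))$, where $k$ is an integer with $0<k<n/2$. Indeed, the eigenvalues of the matrix then have ratio $e^{2\pi ik/n}$. Up to a M\"obius map, the $j$th vertex of the face is $e^{2\pi ijk/n}$, since these points have the right cross-ratios.
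\item[(ii)] If every white label has $\Imag u>0$ and $-1<\Real u<0$, then (a)--(c) hold. For (b), note that $\arg(v+1)$ and $\pi-\arg u$ are both acute. For (c), the first two fractions have the nonreal quotient $(v+1)/v$.
\end{itemize}

\head{Proposition 3.1.} \emph{There is a connected, reduced, twist reduced alternating diagram whose labels satisfy (a)--(c) and whose link is not hyperbolic.}

\head{Proof.} On any alternating diagram, put $u=(-1+i)/2$ on every edge and $\omega=i/2$ at every crossing. Since $(u+1)^2=i/2=-u^2$, every $\zeta$ equals $1$. By (i) with $k=n/3$, and by (ii), this is a solution satisfying (a)--(c) whenever the number of sides of each region is divisible by three.

The standard diagram of the Borromean rings has eight triangular regions. Lift it to the double cover of the projection sphere branched at the centers of two regions that share an edge. The lift is a connected reduced alternating diagram with twelve triangles and two hexagons. It is twist reduced in the sense of \cite{La}, because no two regions lie opposite each other at two different crossings. It represents a connected sum of two copies of the Borromean rings, and a composite link is not hyperbolic. $\Box$

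\head{Proposition 3.2.} \emph{The standard diagram of the knot $10_{123}$, which is prime and has no bigons, has labels satisfying (a)--(c) for which two geodesic edges of $\Pi_1$ cross in $\mathbb H^3$.}

\head{Proof.} The closed braid $(\sigma_1\sigma_2^{-1})^n$, $n\geq3$, has a black $n$-gon, a white $n$-gon and $2n$ triangles. Fix an integer $k$ with $0<k<n/2$ and put
\[
c=2\cos\frac{\pi k}{n},\qquad b=\frac12+i\sqrt{\frac1{c+1}-\frac14},\qquad\text{so that}\quad (c+1)(b^2-b)+1=0.
\]
Take $u=cb-1$ on the edges of the black $n$-gon, $u=c(b-1)$ on those of the white $n$-gon, and $u=b-1$ on the rest. Take $\omega=b^2$ at the crossings of the black $n$-gon and $\omega=-(b-1)^2$ at those of the white one.

Then $\zeta=1/c^2$ at all corners of the $n$-gons. At a corner of a triangle, $\zeta$ is one of
\[
1,\qquad \frac{-b^2}{(cb-1)(b-1)},\qquad\frac{-(b-1)^2}{b(cb-c+1)},
\]
and these all equal $1$ by the equation for $b$. The white labels have positive imaginary parts, and their real parts are $c/2-1$, $-c/2$ and $-1/2$. By (i) and (ii), we have a solution satisfying (a)--(c) for every $k$. For $n=5$ the link is $10_{123}$, and for $k=2$ each pentagonal face is a regular ideal pentagram in a hyperbolic plane. $\Box$

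\section{Decomposition into two star-shaped polyhedra}

From now on $D$ is prime. Say that a point $q$ \emph{sees} a face $F$ if $[a,b,c,q]>0$ for all triples $a,b,c$ of vertices of $F$ taken in cyclic order. Equivalently, sending $q$ to $\infty$ makes $F$ a strictly convex counterclockwise polygon. Our additional condition is the following.

\begin{itemize}
\item[(d)] In each $\Pi_i$, two faces that meet do so in a single vertex or a single edge. If one of the two has four or more sides, it is seen by all the remaining vertices of the other.
\end{itemize}

The first clause can be read from the diagram, and it implies that every vertex has valence three or four. The second is a finite list of inequalities in the labels, by Section 2. In this section we assume (a), (b) and (d), and $\Pi$ is either polyhedron.

\head{Proposition 4.1.} \emph{Every face of $\Pi$ is seen by every vertex that does not belong to it.}

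\medskip
We need two lemmas.

\head{Lemma 4.2.} \emph{If faces $F$ and $F'$ meet, then every vertex $x$ of $F'$ that is not on $F$ sees $F$.}

\head{Proof.} By (d) we may assume that $F$ is a triangle. Send a common vertex of the faces to $\infty$. Let $y_1\dots y_m$ be its cross-section, where $m=3$ or $4$ and the side $y_1y_2$ belongs to $F'$. We must show that $x$ lies strictly to the left of the side belonging to $F$.

For $x=y_1$ or $y_2$ this is \eqref{convex}. Otherwise $F'$ has at least four sides, so it is seen by $y_j$ for $j\geq3$. The triangles $y_1xy_j$ and $xy_2y_j$ are therefore counterclockwise. This puts $x$ to the left of $y_my_1$ and of $y_2y_3$. When $m=4$, it also puts $x$ in the sector between the lines $y_1y_3$ and $y_2y_4$ that contains the side $y_1y_2$. That sector lies to the left of $y_3y_4$. $\Box$

\medskip
For each face, send a vertex that sees it to $\infty$ and take a Delaunay triangulation of the resulting convex polygon. This is a triangulation in which no vertex lies inside the circumcircle of a triangle. The boundary of $\Pi$ becomes a simplicial sphere $S$. For a triangle $abc$ of $S$ lying in a face $F$,
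\begin{equation}\label{local}
[a,b,c,x]\geq0\quad\text{for every vertex $x$ of $F$ or of a face meeting $F$.}
\end{equation}
For $x$ on $F$ this is the Delaunay property, and otherwise it is Lemma 4.2.

Call an affine function $h$ on $\mathbb R^3$ \emph{generic} if it takes different values at the two ends of each edge of $S$. A \emph{local maximum} is a vertex that is higher than all its neighbors in $S$.

\head{Lemma 4.3.} \emph{A generic affine function has exactly one local maximum.}

\head{Proof.} Send a vertex $p$ to $\infty$. Its neighbors in $S$ form a closed polygon in $\mathbb C$. They are distinct points by Lemma 4.2, and they are not all collinear by \eqref{convex}. By \eqref{local}, they all lie on or to the left of each side of the polygon. So the polygon runs once around the boundary of its convex hull.

The plane $h=h(p)$ meets $\mathbb C$ in a line or not at all, so it crosses either two sides of this polygon or none. In the first case $p$ is the vertex of middle height in exactly two triangles of $S$. In the second case it is the middle vertex of no triangle, and it is a local maximum or minimum.

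If $S$ has $V$ vertices, it has $2V-4$ triangles, each with one middle vertex. Hence exactly $V-2$ vertices are of the first kind. The remaining two are the global maximum and the global minimum. $\Box$

\head{Proof of Proposition 4.1.} Suppose that $[a,b,c,q]\leq0$, where $a,b,c$ are in cyclic order on $F$ and the vertex $q$ is not on $F$. Let $N$ be the set of vertices off $F$ that are adjacent in $S$ to a vertex of $F$. The affine function $h=-[a,b,c,\,\cdot\,]$ is negative on $N$ by Lemma 4.2, while $h(a)=0$ and $h(q)\geq0$. Perturb $h$ to be generic, keeping $a$ and $q$ higher than all of $N$. Then the highest vertex on $F$ and the highest vertex off $F$ are both local maxima. This contradicts Lemma 4.3. $\Box$

\section{Geodesic triangulations and isotopy classes of crossing arcs}

We use Thurston's gluing theorem (\cite[Chapters 3 and 4]{Th}, \cite[\S E.6]{BP}) in the following form. Realize the tetrahedra of a topological ideal triangulation of $S^3-L$ as positively oriented hyperbolic ideal tetrahedra. Suppose that their horospherical vertex triangles can be chosen to glue isometrically into Euclidean tori, with angle $2\pi$ at every vertex. Then the tetrahedra glue to a complete hyperbolic metric on $S^3-L$.

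\head{Lemma 5.1.} \emph{Suppose the regions are cut by diagonals so that both $\partial\Pi_i$ become simplicial spheres. Suppose each $\Pi_i$ has a vertex $v_i$ such that $[a,b,c,v_i]>0$ for every triangle $abc$ of $\partial\Pi_i$ not containing $v_i$. Then the tetrahedra $abcv_i$ glue to a complete hyperbolic metric on $S^3-L$.}

\head{Proof.} The triangles not containing $v_i$ form a disk, and $\Pi_i$ is topologically the cone from $v_i$ over this disk. So the tetrahedra form an ideal triangulation of $S^3-L$. They are positively oriented by hypothesis.

At every ideal vertex take the horosphere at one fixed large height in the coordinate $(*)$. The vertex triangles are then glued by translations. Hence the angle at each vertex of a cusp torus is a positive multiple of $2\pi$. A triangulated torus has twice as many triangles as vertices, so the average of these angles is $2\pi$. Thus all of them equal $2\pi$ (a standard count, see \cite[\S E.6]{BP}), and the gluing theorem applies. $\Box$

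\head{Theorem 5.2.} \emph{Let $D$ be a connected, prime, reduced alternating diagram of $L$, with a solution of the hyperbolicity relations satisfying (a), (b) and (d). Then the polyhedra determined by the labels glue to a complete hyperbolic structure on $S^3-L$. This structure has an ideal geodesic triangulation in which all tetrahedra have positive volume and every crossing arc is isotopic to an edge. In particular, every crossing arc is isotopic to a simple geodesic.}

\head{Proof.} Choose an edge $E$ of $D$ that lies on no bigon. Let $v_1\in\Pi_1$ be the overpass at one end of $E$, and let $v_2\in\Pi_2$ be the underpass at the other end. (An edge is singled out in a similar way in \cite{SY}.) Cut each face of $\Pi_i$ containing $v_i$ by the diagonals from $v_i$.

These two instructions are compatible. By the first clause of (d), the only regions incident to both ends of $E$ are the two that border $E$. In each of these, $v_1$ and $v_2$ are the same ideal vertex, namely the strand $E$. Cut the remaining regions into triangles arbitrarily. Both spheres are simplicial, again by the first clause of (d).

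A triangle of $\partial\Pi_i$ that does not contain $v_i$ now lies in a face that does not contain $v_i$. By Proposition 4.1, that face is seen by $v_i$. So Lemma 5.1 gives a complete hyperbolic metric on $S^3-L$ in which the triangulation is geodesic.

The edges of the triangulation are disjoint embedded lines, and they are geodesics in this metric. Each crossing arc is one of these edges, up to the isotopy across bigons made in Section 2. $\Box$

\medskip
Condition (c) was not needed. Lemma 5.1 does not use (d), so its hypothesis can also be tested directly on diagrams with longer twists.

\section{Examples and conclusions}

We first show that for planar faces nothing weaker than (d) can give embedded polyhedra. A planar face is \emph{simple} if its vertices are distinct and occur in cyclic order on their circle.

\head{Proposition 6.1.} \emph{Assume (a) and (b), and suppose that every face lies in a hyperbolic plane. Then (d) holds if and only if every face is simple.}

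\head{Proof.} Under (d), every face is seen by some vertex. It is then a convex polygon inscribed in a circle, so it is simple.

Conversely, suppose the faces are simple, and send a vertex $p$ of valence at least three to $\infty$. The other vertices of each face at $p$ lie in order along the corresponding side of the strictly convex cross-section. So two faces $F,F'$ at $p$ share only $p$ or one edge, and each remaining vertex $x$ of $F'$ lies strictly to the left of the side belonging to $F$. Since $F$ is planar and simple, $[a,b,c,x]$ has the same sign for all cyclically ordered triples on $F$. Thus $x$ sees $F$.

Finally, there are no vertices of valence two. By (a), a maximal chain of them would end at a vertex of higher valence, and two faces at that vertex would share more than one edge. $\Box$

\head{Example 6.2.} Take $k=1$ in the proof of Proposition 3.2. All faces are planar and simple, so Theorem 5.2 applies to the closure of $(\sigma_1\sigma_2^{-1})^n$ for every $n\geq3$. This recovers known structures (see \cite{SW}). By Mostow--Prasad rigidity, it also shows that the labels with $k\geq2$ are not those of the complete structure, although they satisfy (a)--(c).

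\head{Example 6.3.} The closed braids $(\sigma_1\sigma_3\sigma_2^{-1})^n$ considered in \cite{T} give examples with non-planar faces. We recompute their labels and check (d) for large $n$.

Name the crossings $A_j,B_j,C_j$, with $j$ taken modulo $n$. The regions are two $n$-gons, the triangles $A_jA_{j+1}B_j$ and $C_jC_{j+1}B_j$, and the quadrilaterals $B_{j-1}A_jB_jC_j$. After a reflection if necessary, the triangles are white. Put
\[
u_1=\frac{1+z^2}{1+z}\ \text{ on the edges of the $n$-gons},\qquad u_2=\frac{-1}{1+z}\ \text{ on the other edges}.
\]
Put $\omega=-u_1u_2$ at $A_j$ and $C_j$, and $\omega=-u_2^2$ at $B_j$. Then $\zeta=1$ in the triangles. In the quadrilaterals $\zeta$ alternates between $-z^{-2}$ and $1+z^{-2}$. The product of two consecutive matrices thus has trace zero, and its square is scalar. By (i), the relations for the $n$-gons hold if
\[
(z^2+z+2)^2=4\cos^2(\pi/n)\,(1+z^2).
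\]
As $n\to\infty$, one root tends to the root $z_0\approx0.157+1.305i$ of $z(z+1)^2=-4$. There $u_1\approx-0.08+0.45i$ and $u_2\approx-0.38+0.43i$, so (ii) gives (a) and (b) for large $n$. Since $z_0^2$ is not real, the quadrilaterals are not planar.

In either polyhedron, suitably normalized and indexed, the vertices tend to
\[
A_j=2j-1+z_0,\qquad B_j=2j,\qquad C_j=2j-1-z_0,
\]
because these points have the cross-sections prescribed by the limiting labels. Each $n$-gon is planar and simple. Its circle tends to a horizontal line that has all other vertices strictly on one side.

The face $B_0A_1B_1C_1$ tends to a parallelogram centered at $1$. The four circles through three of its vertices lie within distance $1.8$ of the center, and all other vertices are at distance more than $2.2$. So these vertices give the same signs of brackets as the point $\infty$, from which the parallelogram is convex.

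For both kinds of face, the brackets in (d) therefore have a common sign, which is positive by \eqref{convex}. Up to the rotational symmetry we have used finitely many strict inequalities, so they persist for large $n$. The first clause of (d) is clear from the list of regions. Hence Theorem 5.2 applies for all sufficiently large $n$.

\medskip
We end with what remains of the original statement when $D$ is connected and prime and only (a)--(c) are assumed. The bare existence of a partially flat geodesic triangulation is then true, but for reasons that rest on Geometrization. Condition (a) excludes the standard $(2,n)$-torus diagrams, so $L$ is hyperbolic by \cite{M2}, and the canonical decomposition of \cite{EP} can be subdivided with the help of flat tetrahedra (see \cite{PW}). This gives no information about crossing arcs.

We have neither proved nor disproved that the crossing arcs are isotopic to simple geodesics in this generality. By the proof of Proposition 3.1, that assertion contains Thistlethwaite's conjecture for all prime diagrams in which the number of sides of every region is divisible by three. For these diagrams, (a)--(c) are satisfied by constant labels, whatever the hyperbolic structure of the link may be.

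\end{document}
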